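\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
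\newcommand{\Z}{\mathbb{Z}}

\numberwithin{equation}{section}

\begin{document}

\title[N\'eron models of Jacobians under base change]{N\'eron models of Jacobians under base change of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth curve of index one over the fraction field $K$ of a complete discrete valuation ring. When the residue field is algebraically closed, a theorem of Halle says that the fiber type of $X$ determines how the Lie algebra of the N\'eron model of its Jacobian changes under tame extensions of $K$. We prove this, with a closed formula, for every residue field and for all \emph{log separable} extensions. These exist for every ramification index $n$, and we show that they are exactly the extensions for which the formula always holds. We also identify the subgroups in Edixhoven's filtration.

For an arbitrary finite separable extension, with logarithmic different $\delta$, we prove that the $i$-th elementary divisor of the base change map lies between $\lfloor nj_i\rfloor$ and $\lfloor nj_i\rfloor+\delta$, where $j_i$ is the $i$-th jump. If the residue field is algebraically closed, both bounds are attained for every wild extension, by two curves of the same fiber type. Furthermore, every $n$ that clears the denominators of the jumps is then the degree of an extension whose elementary divisors are exactly the $nj_i$.
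\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a complete discrete valuation ring, with fraction field $K$, uniformizer $\pi$ and residue field $k$ of characteristic $p\geq 0$. We make no assumption on $k$. Let $X/K$ be a smooth, projective and geometrically connected curve of genus $g>0$, let $J$ be its Jacobian, and let $\cJ$ be the N\'eron model of $J$. The curve $X$ has an \emph{SNC-model} $\cX$, that is, a regular projective model whose special fiber
$$F=\sum_{\alpha\in I}N_\alpha E_\alpha$$
has regular components meeting transversally. By the \emph{fiber type} we mean the collection of the integers $N_\alpha$, $\chi(\OO_{E_\alpha})$ and $E_\alpha\cdot E_\beta$, where dimensions and degrees are taken over $k$. This paper is about the extent to which the fiber type controls the behaviour of $\cJ$ under ramified base change.

\subsection{Elementary divisors and jumps}\label{defjumps}
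Let $R\subset R'$ be an extension of discrete valuation rings with ramification index $n$. Let $K'$ be the fraction field of $R'$, let $t$ be a uniformizer, and let $\cJ'$ be the N\'eron model of $J_{K'}$. The \emph{elementary divisors} $c_1(K')\leq\ldots\leq c_g(K')$ are defined by
$$\Lie(\cJ')/(\Lie(\cJ)\otimes_RR')\cong\bigoplus_{i=1}^gR'/(t^{c_i(K')})$$
(cf.~\cite{Chai}). The \emph{jumps} of $J$ are the limits $j_i=\lim_n c_i(K(\pi^{1/n}))/n$, taken over the integers $n$ not divisible by $p$. They do not change under unramified extensions. For separably closed $k$ they are the indices where Edixhoven's filtration $\{\mathcal{F}^a\cJ_k\}$ jumps (\cite{Edix}, Section 5, and \cite{HNzeta}, Section 4).

\subsection{Earlier work}
Suppose that $k$ is algebraically closed and that $X$ has a divisor of degree one. Halle proved that the Galois action on the tangent space of $\cJ'_k$ depends only on the fiber type, for tame extensions of degree prime to the $N_\alpha$. He concluded that the jumps depend only on the fiber type, and not on $p$ (\cite{Halle}, Theorem 8.2 and Corollary 8.3). The version cited here requires that components whose multiplicities are divisible by $p$ do not meet, but this is not necessary (\cite{HN}, Theorem 6.3.1.3). Eriksson, Halle and Nicaise found a closed formula for the jumps (\cite{EHN}, Theorem 5.4.1), and Kaya, Maex and Waeterschoot described them by means of a valuation on canonical forms \cite{KMW}. Overkamp treated certain singular curves \cite{Ov}.

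These results concern tame extensions and algebraically closed residue fields. For imperfect $k$, Overkamp and Vanni proved that the jumps of certain tori are rational (\cite{OV}, Section 8). For a wild extension over which $X$ becomes semi-stable, the sum of the $c_i(K')$ is studied in \cite{EHN2}, and estimates in terms of the different appear in \cite{LL} and \cite{Lu}. We shall remove both the restriction on $k$ and the restriction on the degree.

\subsection{Log separable extensions}
Write $\pi=ut^n$, and let $k'$ be the residue field of $R'$. We call $K'/K$ \emph{log separable} if $k'/k$ is separable and if, in case $p$ divides $n$, the class of $u$ has nonzero differential in $\Omega_{k'/k}$. The finite log separable extensions are the tame ones, but there are transcendental ones for every $n$.

Assume that $X$ has a point over some log separable extension. This holds, for instance, if $X$ has a divisor of degree prime to $p$. For $a\in[0,1)$ put $I_a=\{\alpha\in I\mid aN_\alpha\in\Z\}$ and
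\begin{equation}\label{formula}
m(a)=\epsilon(a)-\sum_{\alpha\in I_a}\chi(\OO_{E_\alpha})+\sum_{\substack{\alpha,\beta\in I_a\\ \alpha<\beta}}E_\alpha\cdot E_\beta+\sum_{\substack{\alpha\in I_a\\ \beta\notin I_a}}\langle-aN_\beta\rangle\,E_\alpha\cdot E_\beta .
\end{equation}
Here $I$ is ordered arbitrarily, $\langle x\rangle=x-\lfloor x\rfloor$, and $\epsilon(a)$ is $1$ for $a=0$ and $0$ otherwise. In Theorem \ref{main} we prove that $a$ occurs exactly $m(a)$ times among the jumps, and that
\begin{equation}\label{floor}
c_i(K')=\lfloor nj_i\rfloor\qquad(1\leq i\leq g)
\end{equation}
for every log separable extension. In the setting of \cite{EHN}, this recovers the formula given there. For a curve of index one, the jumps are always those of a curve over $\mathbb{C}((\pi))$ (Corollary \ref{complex}). Theorem \ref{filtration} describes the filtration itself: $\mathcal{F}^a\cJ_k$ comes from the line bundles on $F$ that are trivial on the subdivisor $\lceil aF\rceil$.

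\subsection{Wild extensions}
Let now $K'/K$ be any finite separable extension, with different $(t^{\mathfrak{d}})$. The integer $\delta=\mathfrak{d}-n+1$ is non-negative, and vanishes precisely when $K'/K$ is tame. Theorem \ref{wild} states that
\begin{equation}\label{bounds}
\lfloor nj_i\rfloor\leq c_i(K')\leq\lfloor nj_i\rfloor+\delta .
\end{equation}
It also provides a finite extension $L/K$, depending only on $\cX$, such that $c_i(K')<nj_i+\delta$ unless $K'L/L$ is tame. If $k$ is algebraically closed, it follows that there are extensions of every degree $n$ with $\lfloor nj_i\rfloor\leq c_i(K')\leq\lceil nj_i\rceil$ (Corollary \ref{general}). So the jumps, which are defined as limits, are attained by finite extensions, even when $p$ divides their denominators.

\subsection{Optimality}
An extension satisfies (\ref{floor}) for all pointed curves if and only if it is log separable (Theorem \ref{converse}). If $k$ is algebraically closed, then for every wild extension there are two curves of the same fiber type that attain the two bounds in (\ref{bounds}) for $i=g$ (Theorem \ref{sharp}). Finally, the assumption on $X$ cannot be omitted: in Example \ref{counter}, no infinitesimal neighbourhood of $F$ determines the jumps. For generalized Jacobians with a non-empty \'etale modulus, on the other hand, no assumption on $X$ is needed (Theorem \ref{modulus}).

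\subsection{Methods}
We replace $K(\pi^{1/n})$ by the field $K(\tau)$, where $\tau$ is a variable of valuation $1/n$. Over this field we write down a model of $X$ in terms of the divisors $\lceil aF\rceil$. This is modelled on the description of cyclic covers in \cite{EV}, \S 3, and is close to the saturation used in \cite{EHN}. The use of one basis for all extensions, and of the weights of \cite{MN}, follows \cite{KMW}. The relation between weights and differents used in Section \ref{secwild} is due in essence to Waeterschoot (\cite{Wae}, Remark 4.9).

\section{Log separable extensions}

\subsection{}
Let $v$ be the valuation of $K$, with $v(\pi)=1$. An \emph{extension} of $K$ is a field $K'\supset K$ together with a discrete valuation, also written $v$, that extends the one on $K$. It need not be finite or complete. We keep the notation $R'$, $k'$, $t$, $n$ and $u=\pi/t^n$, so that $v(t)=1/n$. We call $K'/K$ \emph{formally smooth} if $n=1$ and $k'/k$ is separable.

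Consider the graded ring $\gr K'=\bigoplus_a\{v\geq a\}/\{v>a\}=k'[t^{\pm1}]$, and let $\kappa(K')=k'(t)$ be its fraction field. The inclusion $\kappa(K)=k(\pi)\subset\kappa(K')$ sends $\pi$ to $\bar ut^n$.

\begin{dfn}
The extension $K'/K$ is \emph{log separable} if the field extension $\kappa(K')/\kappa(K)$ is separable.
\end{dfn}

We use the same terms for a pair of extensions $K'\subset K''$. Log separability is transitive, and passes to subextensions. For $r\in\mathbb{Q}$, the \emph{Gauss valuation} $v(\sum x_iz^i)=\min(v(x_i)+ir)$ makes $K'(z)$ log separable over $K'$, because $\kappa(K'(z))=\kappa(K')(z)$. The next lemma shows that the definition agrees with the one in the introduction.

\begin{lemma}\label{criterion}
The extension $K'/K$ is log separable if and only if $k'/k$ is separable, and either $p\nmid n$ or $d\bar u\neq0$ in $\Omega_{k'/k}$. In particular, a finite extension is log separable if and only if it is tame.
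\end{lemma}
\begin{proof}
We may assume that $p>0$. A field extension $\ell'/\ell$ is separable if and only if the map $\Omega_\ell\otimes\ell'\to\Omega_{\ell'}$ on absolute differentials is injective (\cite{Mat}, Theorem 26.6). Apply this to $k(\pi)\subset k'(t)$, using $d\log\pi=d\log\bar u+n\,d\log t$.
\end{proof}

\subsection{}\label{standard}
For $n\geq1$, let $K_n=K(\tau)$, with the Gauss valuation for which $v(\tau)=1/n$. Put
$$B=\bigoplus_{i\in\Z}\pi^{\lceil i/n\rceil}R\,\tau^{-i}=R[\tau,\upsilon^{\pm1}]/(\upsilon\tau^n-\pi).$$
The valuation ring $R_n$ of $K_n$ is the localization of $B$ at the prime ideal $\tau B$. It is excellent, and its residue field is $k(\upsilon)$.

\begin{lemma}\label{factor}
Let $K'/K$ be log separable, with ramification index $n$. Then $K'$ and $K_n$ have a common formally smooth extension $K''$.
\end{lemma}
\begin{proof}
Take $K''=K'(z)$ with the Gauss valuation for which $v(z)=0$, and map $B$ to $R''$ by $\tau\mapsto zt$ and $\upsilon\mapsto uz^{-n}$. By Lemma \ref{criterion}, the image of $\upsilon$ in $k''=k'(z)$ has nonzero differential over $k$. As $k''/k$ is separable, this image is transcendental over $k$. By the criterion used in the previous proof, $k''$ is separable over $k(\upsilon)$. So we obtain a formally smooth extension $R_n\subset R''$.
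\end{proof}

\subsection{}
The following condition will replace the usual hypothesis that $X$ has index one.

\begin{ass}\label{H}
There is a log separable extension $K^\sharp/K$ such that $X(K^\sharp)\neq\emptyset$.
\end{ass}

\begin{lemma}\label{stable}
Assumption \ref{H} holds if $p=0$, or if $X$ has a divisor of degree prime to $p$. If it holds for $X/K$, then it holds for $X_{K'}/K'$ for every finite separable extension $K'/K$.
\end{lemma}
\begin{proof}
In the first two cases $X$ has a closed point of degree not divisible by $p$, and the residue field of this point is tame over $K$.

For the last statement, Lemma \ref{factor} lets us assume that $K^\sharp$ is formally smooth over some $K_m$. Let $O$ be the ring of the Gauss valuation on $K'(\tau)$ with $v(\tau)=1/m$. It is a localization of a finite $R_m$-algebra. So $O\otimes_{R_m}R^\sharp$ is noetherian and flat over $O$, and its closed fiber is a finite product of fields that are separable over the residue field of $O$. Localizing at one of the corresponding primes gives a formally smooth extension of $K'(\tau)$ that contains $K^\sharp$. It is log separable over $K'$ by transitivity.
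\end{proof}

\begin{rmk}
The assumption also holds for some curves of index divisible by $p$. Suppose that $k$ is algebraically closed and that $F=pE$, where $\OO_E(E)$ has order $p$. Give $K(X)$ the valuation defined by $E$, and write $\pi=ut^p$. If $\bar u$ were a $p$-th power, then $\OO_E(E)$ would be trivial. So we can take $K^\sharp=K(X)$.
\end{rmk}

\section{Lattices in the Lie algebra}

\subsection{}
Put $V=\Lie(J)=H^1(X,\OO_X)$. An extension $K'$ gives two $R'$-lattices in $V_{K'}$. The first is $\Lambda(K')=\Lie(\cJ')$. The second is the image $H(K')$ of $H^1(\cX',\OO_{\cX'})$, where $\cX'$ is a regular projective model of $X_{K'}$. Such a model exists (\cite{Liu}, Corollary 8.3.51), and the choice does not matter, since blowing up a closed point does not change the cohomology of the structure sheaf. By the N\'eron mapping property, $\Lambda(K')\subset\Lambda(K'')$ whenever $K'\subset K''$.

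The next lemma collects known facts (cf.~\cite{LLR}).

\begin{lemma}\label{basic}
The following statements hold:
\begin{enumerate}
\item If $K''/K'$ is formally smooth, then $\Lambda(K'')=\Lambda(K')\otimes R''$ and $H(K'')=H(K')\otimes R''$.
\item We always have $H(K')\subset\Lambda(K')$.
\item If $X(K')\neq\emptyset$, then $H(K')=\Lambda(K')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) N\'eron models commute with such extensions (\cite{BLR}, Theorem 7.2/1), and $\cX'\otimes R''$ is regular.

(2) Choose a relative effective Cartier divisor $\mathcal{E}$ on $\cX'$ with $H^1(\OO(\mathcal{E}))=0$. The scheme $\mathrm{Div}$ of relative effective Cartier divisors of the same degree is smooth over $R'$, because these divisors are finite over the base and can be lifted locally. Its tangent module at $\mathcal{E}$ is $H^0(\OO_{\mathcal{E}}(\mathcal{E}))$. The Abel map $\mathcal{E}'\mapsto\mathcal{E}'-\mathcal{E}$ on the generic fiber extends to a morphism $\mathrm{Div}\to\cJ'$. Its differential at $\mathcal{E}$ is given by the connecting map $H^0(\OO_{\mathcal{E}}(\mathcal{E}))\to H^1(\OO_{\cX'})$, which is surjective.

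(3) The model $\cX'$ has a section, so $\Pic^0_{\cX'/R'}$ is the identity component of $\cJ'$ (\cite{BLR}, Theorem 9.5/4). Its Lie algebra is $H^1(\OO_{\cX'})$ (\cite{BLR}, Theorem 8.4/1).
\end{proof}

\subsection{}\label{Va}
We now use the SNC-model $\cX$ to define a third lattice. For $a\in\mathbb{Q}$, put
$$\cI_a=\OO_\cX(-\lceil aF\rceil),\qquad\text{where }\lceil aF\rceil=\sum_\alpha\lceil aN_\alpha\rceil E_\alpha .$$
A rational function $f$ is a section of $\cI_{i/n}$ if and only if $f^n/\pi^i$ is regular. We have $\cI_a\cI_b\subset\cI_{a+b}$ and $\cI_{a+1}=\pi\cI_a$. For small $\varepsilon>0$, we have $\cI_{a-\varepsilon}=\cI_a$, while
$$\cI_{a+}:=\cI_{a+\varepsilon}=\cI_a(-E_a),\qquad\text{where }E_a=\sum_{aN_\alpha\in\Z}E_\alpha .$$
So $\cL_a=\cI_a/\cI_{a+}$ is an invertible sheaf on the reduced curve $E_a$.

Let $V^a$ be the image of $H^1(\cX,\cI_a)$ in $V$. These lattices decrease with $a$, and $V^{a+1}=\pi V^a$. Choose a basis $e_1,\ldots,e_g$ of $V^0$ adapted to the flag that they define in $V^0/\pi V^0$. Then there are rational numbers $0\leq a_1\leq\ldots\leq a_g<1$ with
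\begin{equation}\label{adapted}
V^a=\bigoplus_i\pi^{\lceil a-a_i\rceil}R\,e_i\qquad\text{for all }a\in\mathbb{Q}.
\end{equation}
For any extension $K'$, we put
$$M(K')=\Big\{\sum_ix_ie_i\in V_{K'}\ \Big|\ v(x_i)\geq-a_i\text{ for all }i\Big\}=\bigoplus_it^{-\lfloor na_i\rfloor}R'e_i .$$

\section{A model over $K_n$}

\subsection{}
Fix an integer $n\geq1$, possibly divisible by $p$. The sheaf of algebras
$$\cB=\bigoplus_{i\in\Z}\cI_{i/n}\,\tau^{-i}$$
is finite over $\OO_\cX\otimes_RB$, and agrees with it after inverting $\pi$. Therefore
$$\cZ=\Spec_\cX(\cB)\otimes_BR_n$$
is a flat projective $R_n$-scheme with generic fiber $X_{K_n}$.

\begin{prop}\label{rational}
The scheme $\cZ$ is normal, and has only rational singularities.
\end{prop}
\begin{proof}
Let $P\in\cX$ be a closed point. Let $s_1,\ldots,s_r$, with $r\leq2$, be local equations of the components of $F$ through $P$, and let $N_1,\ldots,N_r$ be their multiplicities. The $s_l$ are part of a regular system of parameters, so
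$$C=\OO_{\cX,P}[\sigma_1,\ldots,\sigma_r]/(\sigma_1^n-s_1,\ldots,\sigma_r^n-s_r)$$
is a regular local ring. We grade $C[\rho^{\pm1}]$ by $(\Z/n)^r$, giving $\sigma_l$ the $l$-th basis vector as degree, and $\rho$ the degree $(N_1,\ldots,N_r)$. If we put $\tau=\rho^{-1}\prod_l\sigma_l^{N_l}$, then the part of degree zero is
$$\bigoplus_{i\in\Z}\OO_{\cX,P}\cdot\rho^i\prod_l\sigma_l^{n\lceil iN_l/n\rceil-iN_l}=\bigoplus_{i\in\Z}\OO_{\cX,P}\cdot\tau^{-i}\prod_ls_l^{\lceil iN_l/n\rceil}=\cB_P .$$
It follows that every local ring $O$ of $\cZ$ is a direct summand of a regular domain $O'$ that is finite over $O$. In particular, $O$ is normal.

Suppose that $\dim O=2$. We argue as in \cite{Bou}. Let $W\to\Spec(O)$ be a desingularization, and let $W'\to\Spec(O')$ be a sequence of blow-ups of closed points such that $W'$ maps to $W$. Let $U$ be the punctured spectrum of $O$, and $U'$ its inverse image in $\Spec(O')$. Consider the maps
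$$H^1(W,\OO_W)\to H^1(U,\OO_U)\to H^1(U',\OO_{U'}).$$
The first is injective, because the first cohomology of $\OO_W$ with supports in the closed fiber vanishes (\cite{Lip2}, Theorem 2.4). The second is split injective. The composition factors through $H^1(W',\OO_{W'})=0$. Hence $H^1(W,\OO_W)=0$.
\end{proof}

\begin{cor}\label{HM}
If $K'/K$ is log separable, then $H(K')=M(K')$.
\end{cor}
\begin{proof}
By Lemmas \ref{factor} and \ref{basic} (1), we may assume that $K'=K_n$. By Proposition \ref{rational}, $H(K_n)$ is the image of $H^1(\cZ,\OO_\cZ)=H^1(\cX,\cB)\otimes_BR_n$. So it is generated by the modules $\tau^{-i}V^{i/n}$. By (\ref{adapted}), these lie in $M(K_n)$, and each of the generators $\tau^{-\lfloor na_l\rfloor}e_l$ of $M(K_n)$ belongs to one of them.
\end{proof}

\subsection{}
The special fiber of $\cZ$ allows us to compute the numbers $a_i$.

\begin{prop}\label{count}
Suppose that Assumption \ref{H} holds. Then $H^1(\cX,\cI_a)$ is torsion free and $V^a/V^{a+}\cong H^1(E_a,\cL_a)$, for all $a\in\mathbb{Q}$. For $a\in[0,1)$, the number of indices $i$ with $a_i=a$ is the number $m(a)$ in (\ref{formula}).
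\end{prop}
\begin{proof}
Consider the finite graded $\gr K$-algebra $G=\bigoplus_aH^0(E_a,\cL_a)$. It embeds in the product of the graded rings of the valuations $\ord_{E_\alpha}$, so it is reduced. Its part of degree zero is the field $H^0(F_\red,\OO)$. A nonzero homogeneous element has a nonzero power of integral degree, and is therefore a unit. In particular, $G$ is a domain.

Choose $n$ divisible by all $N_\alpha$. Then $\cB/\tau\cB\cong\bigoplus_a\cL_a$ and $B/\tau B\cong\gr K$. So the special fiber of $\cZ$ is a proper scheme over $\kappa(K)$, with ring of global functions $\Frac(G)$. It is geometrically connected by Zariski's connectedness theorem. Hence $\Frac(G)$ is purely inseparable over $\kappa(K)$.

A point of $X(K^\sharp)$ extends to a morphism $\Spec(R^\sharp)\to\cX$, which pulls local sections of $\cI_a$ back to elements of valuation at least $a$. This gives a graded homomorphism $G\to\gr K^\sharp$, which is injective since nonzero homogeneous elements are units. Hence $\Frac(G)$ is also separable over $\kappa(K)$. As $G$ has a homogeneous basis over $\gr K$, we conclude that $G=\gr K$.

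Thus $H^0(\cL_a)$ is zero for $a\notin\Z$, and is spanned by $\pi^a$ for $a\in\Z$. In both cases $H^0(\cI_a)\to H^0(\cL_a)$ is surjective, and we get exact sequences
$$0\to H^1(\cI_{a+})\to H^1(\cI_a)\to H^1(\cL_a)\to0 .$$
Composing finitely many of the injections, we see that $H^1(\pi\cI_a)\to H^1(\cI_a)$ is injective. So $H^1(\cI_a)$ is torsion free, and the first statement follows. For $a\in[0,1)$, we obtain
$$\#\{i\mid a_i=a\}=h^1(\cL_a)=\epsilon(a)-\chi(\OO_{E_a})+\lceil aF\rceil\cdot E_a .$$
Since $F\cdot E_a=0$, we may replace $\lceil aF\rceil$ by $\lceil aF\rceil-aF=\sum_\beta\langle-aN_\beta\rangle E_\beta$. Expanding $\chi(\OO_{E_a})$ now gives (\ref{formula}).
\end{proof}

\section{The jumps and the filtration}

\subsection{}
We can now compare the three lattices.

\begin{thm}\label{main}
Let $R$ be a complete discrete valuation ring with arbitrary residue field, and suppose that $X$ satisfies Assumption \ref{H}.
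\begin{enumerate}
\item Every $a\in[0,1)$ occurs exactly $m(a)$ times among the jumps $j_1\leq\ldots\leq j_g$ of $J$, and there are no other jumps. In particular, the jumps are rational and depend only on the fiber type.
\item There is a basis $e_1,\ldots,e_g$ of $\Lie(\cJ)=H^1(\cX,\OO_\cX)$ such that, for every log separable extension $K'/K$,
$$\Lie(\cJ')=\bigoplus_{i=1}^gt^{-\lfloor nj_i\rfloor}R'e_i .$$
In particular, $c_i(K')=\lfloor nj_i\rfloor$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $n\geq1$, and give $K''=K^\sharp(\tau)$ the Gauss valuation with $v(\tau)=1/n$. Then $K''$ contains $K_n$, it is log separable over $K$, and $X(K'')\neq\emptyset$. By Lemma \ref{basic} and Corollary \ref{HM}, we have $\Lambda(K'')=H(K'')=M(K'')$, and
$$M(K_n)=H(K_n)\subset\Lambda(K_n)\subset\Lambda(K'')\cap V_{K_n}=M(K'')\cap V_{K_n}=M(K_n).$$
So $\Lambda(K_n)=M(K_n)$. By Lemmas \ref{factor} and \ref{basic} (1), it follows that $\Lambda(K')=M(K')$ for every log separable $K'$, including $K'=K$. Applying this to the tame extensions $K(\pi^{1/n})$, we find that $j_i=\lim\lfloor na_i\rfloor/n=a_i$. The theorem now follows from Proposition \ref{count}.
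\end{proof}

Let $k$ be separably closed, let $p\nmid n$, and let $\xi\in\boldsymbol{\mu}_n$ act on $K(\pi^{1/n})$ by $t\mapsto\xi t$. As the $e_i$ are invariant, the characters of the induced action on $\Lie(\cJ'_k)$ are $\xi\mapsto\xi^{-\lfloor nj_i\rfloor}$. So Theorem \ref{main} contains Theorem 8.2 of \cite{Halle}.

\begin{cor}\label{complex}
If $X$ has a divisor of degree one, then there is a curve of genus $g$ over $\mathbb{C}((\pi))$ whose Jacobian has the same jumps as $J$.
\end{cor}
\begin{proof}
We may assume that $k$ is separably closed. Let $d_\alpha$ be the degree over $k$ of the field $H^0(\OO_{E_\alpha})$, and write $\chi(\OO_{E_\alpha})=d_\alpha(1-g_\alpha)$. The $d_\alpha$ are powers of the characteristic exponent, and the integers $N_\alpha d_\alpha$ have no common factor. So some $d_\alpha$ equals $1$.

We form a graph with vertices $(\alpha,r)$ for $r\in\Z/d_\alpha$, labelled with multiplicity $N_\alpha$ and genus $g_\alpha$. The degree $d_P$ of a point $P\in E_\alpha\cap E_\beta$ is divisible by $d_\alpha$ and $d_\beta$. For each $r\in\Z/d_P$ we draw an edge from $(\alpha,r)$ to $(\beta,r)$. The group $\Z$ acts on this graph with connected quotient and with a fixed vertex, so the graph is connected. At $(\alpha,r)$, the sum of the multiplicities at the other ends of the edges is $-N_\alpha E_\alpha^2/d_\alpha$, which is a multiple of $N_\alpha$. By \cite{Win}, Corollary 4.3, such a graph is the dual graph of an SNC-model over $\mathbb{C}[[\pi]]$. The generic fiber is geometrically connected, since the $N_\alpha$ have no common factor. Formula (\ref{formula}) gives the same numbers $m(a)$ for this model as for $\cX$, and their sum is the genus.
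\end{proof}

\subsection{}
Let $k$ be separably closed, and let $a=i/n$ with $p\nmid n$ and $0<i\leq n$. Put $K'=K(\pi^{1/n})$. We recall that $\mathcal{F}^a\cJ_k$ is the subgroup scheme whose points with values in a $k$-algebra $C$ form the kernel of
$$\cJ(C)\to\cJ'(C\otimes_kR'/(t^i)).$$
It is a successive extension of vector groups (\cite{Edix}, Theorem 5.3), so it is smooth and connected.

Under Assumption \ref{H}, $\cX$ is cohomologically flat by Proposition \ref{count}. So the part $P$ of $\Pic_{\cX/R}$ of total degree zero is a smooth algebraic space, with Lie algebra $H^1(\cX,\OO_\cX)$ (\cite{BLR}, 8.3/1, 8.4/1 and 8.4/2). The N\'eron mapping property gives a homomorphism $\theta:P\to\cJ$, which is \'etale by Theorem \ref{main}. If $X(K)\neq\emptyset$, it identifies $\Pic^0_{F/k}$ with $\cJ_k^0$.

\begin{thm}\label{filtration}
Suppose that Assumption \ref{H} holds. Let $U^a$ be the identity component of the kernel of the restriction map $\Pic_{F/k}\to\Pic_{\lceil aF\rceil/k}$. Then $\mathcal{F}^a\cJ_k=\theta(U^a)$, and the Lie algebra of this group is $V^a/V^1$.
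\end{thm}
\begin{proof}
Both Picard schemes are smooth, and the restriction map induces the surjection $V^0/V^1\to V^0/V^a$ on Lie algebras. So $U^a$ is smooth, with Lie algebra $V^a/V^1$. The Lie algebra of $\mathcal{F}^a\cJ_k$ is the kernel of $\Lambda(K)/\pi\Lambda(K)\to\Lambda(K')/t^i\Lambda(K')$. By Theorem \ref{main}, this kernel is spanned by the $e_l$ with $j_l\geq a$, so it also equals $V^a/V^1$. As $\theta$ is \'etale, it remains to show that $\theta(U^a)\subset\mathcal{F}^a\cJ_k$.

Let $\cX'$ be an SNC-model of $X_{K'}$ with a morphism $h:\cX'\to\cX$. By Lemma \ref{stable}, we also have a homomorphism $\theta':P'\to\cJ'$. The composition of $\theta$ with the base change map $\cJ_{R'}\to\cJ'$ equals $\theta'\circ h^*$, since the two maps agree on generic fibers. Now $h$ pulls sections of $\cI_{i/n}$ back to multiples of $t^i$. So the morphism $\cX'\otimes R'/(t^i)\to\cX$ factors through $\lceil aF\rceil$, and every point of $U^a$ becomes trivial in $P'$ modulo $t^i$.
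\end{proof}

In particular, the Lie algebra of the graded piece of Edixhoven's filtration at a jump $j$ is canonically $H^1(E_j,\cL_j)$. A direct construction of an isomorphism of this kind is asked for in the introduction of \cite{KMW}.

\section{Wildly ramified extensions}\label{secwild}

In this section we suppose that Assumption \ref{H} holds, so that $a_i=j_i$.

\subsection{}
Let $E$ be a component of multiplicity $N_E$ in the special fiber of a regular model, and let $\omega$ be a nonzero regular differential form on the generic fiber. Let $\ord_E(\omega)$ be the order of $\omega$ as a rational section of the relative canonical sheaf. Following \cite{MN} and \cite{KMW}, we put
$$\wt_E(\omega)=\frac{\ord_E(\omega)+1}{N_E}-1 .$$
Thus $\omega$ is regular along $E$ if and only if $\wt_E(\omega)>-1$. We identify components that define the same valuation. We call $E$ \emph{toroidal} if it appears on a model obtained from $\cX$ by repeatedly blowing up intersection points of components of the special fiber.

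Let $\omega_1,\ldots,\omega_g$ be the basis of $H^0(X,\Omega_{X/K})$ dual to $e_1,\ldots,e_g$.

\begin{lemma}\label{weights}
For every component $E$ on a regular model of $X$, we have $\wt_E(\omega_i)\geq-j_i$. The inequality is strict if $E$ is not toroidal.
\end{lemma}
\begin{proof}
By duality (\cite{Liu}, Theorem 6.4.32), the lattice dual to $V^a$ is $H^0(\cX,\omega_{\cX/R}(\lceil aF\rceil))$. By (\ref{adapted}), it contains $\omega_i$ for all $a>j_i-1$. Letting $a$ decrease to $j_i-1$, we get $\ord_{E_\alpha}(\omega_i)+1+(j_i-1)N_\alpha\geq0$. This is the inequality for the components of $F$.

Any other $E$ is reached from $\cX$ by blowing up its center finitely many times (\cite{Liu}, Theorem 8.3.26). All models in this sequence are SNC. Let $E_0$ be the exceptional curve of one step. If the center lies on two components $E_1$ and $E_2$, then
$$N_{E_0}=N_{E_1}+N_{E_2},\qquad\ord_{E_0}(\omega_i)+1\geq(\ord_{E_1}(\omega_i)+1)+(\ord_{E_2}(\omega_i)+1).$$
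So the weight of $E_0$ is at least a weighted average, with positive coefficients, of those of $E_1$ and $E_2$. If the center lies on $E_1$ only, then $N_{E_0}=N_{E_1}$ and $\ord_{E_0}(\omega_i)>\ord_{E_1}(\omega_i)$, so the weight increases strictly. Since every center lies on the previous exceptional curve, a strict inequality persists to the end of the sequence.
\end{proof}

\begin{lemma}\label{fieldL}
There is a finite Galois extension $L/K$ such that every toroidal valuation of $K(X)$ has an extension to $L(X)$ that is log separable over $L$.
\end{lemma}
\begin{proof}
For a suitable $L$, the curve $X_L$ has a semi-stable model $\cY$ with a morphism to $\cX$ (\cite{Liu2}, Section 2). After enlarging $L$ and desingularizing, we may assume that $\cY$ is regular, with smooth components and rational nodes.

Let $\cX_1\to\cX$ be the blow-up of an intersection point. The ideal of this point is locally generated by two divisors of $\pi$. On $\cY$, these are units times monomials in local equations of the components. A monomial ideal on $\cY$ becomes principal after finitely many blow-ups of intersection points, so we obtain a morphism $\cY_1\to\cX_1$. We can repeat this argument, and all the morphisms obtained are surjective. Hence every toroidal valuation for $\cX$ is the restriction of a toroidal valuation for $\cY$.

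The valuations of the components of $\cY$ are formally smooth over $L$. The other toroidal valuations are monomial in local coordinates $x,y$ at a node, where $xy$ is a uniformizer of $L$. For these, $\kappa(L(X))=\kappa(L)(x)$ is purely transcendental over $\kappa(L)$.
\end{proof}

\subsection{}
For a finite separable extension with ramification index $n$ and different exponent $\mathfrak{d}$, we call $\delta=\mathfrak{d}-n+1$ the \emph{logarithmic different}. It is classical that $\delta\geq0$, with equality exactly for tame extensions.

\begin{thm}\label{wild}
Suppose that $X$ satisfies Assumption \ref{H}. Let $K'/K$ be a finite separable extension, with ramification index $n$ and logarithmic different $\delta$. Then, for all $i$,
$$\lfloor nj_i\rfloor\leq c_i(K')\leq\lfloor nj_i\rfloor+\delta .$$
If $K'L/L$ is not tame, where $L$ is the field in Lemma \ref{fieldL}, then moreover
$$c_i(K')\leq\lceil nj_i\rceil+\delta-1 .$$
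\end{thm}
\begin{proof}
Let $\cX'$ be a regular model of $X_{K'}$ with a morphism to $\cX$. By Lemma \ref{stable}, and Theorem \ref{main} applied over $K'$, we have $\Lambda(K')=H(K')$. Put $c=\lfloor nj_i\rfloor$. Then $e_i\in V^{c/n}$, and sections of $\cI_{c/n}$ pull back to multiples of $t^c$. Hence $t^{-c}e_i\in H(K')$. This shows that $M(K')\subset\Lambda(K')$.

Put $r_i=\lfloor nj_i\rfloor+\delta$, or $r_i=\lceil nj_i\rceil+\delta-1$ if $K'L/L$ is not tame. We claim that $t^{r_i}\omega_i$ is a global section of $\omega_{\cX'/R'}$. Granting this, duality gives
$$\bigoplus_it^{-\lfloor nj_i\rfloor}R'e_i\subset\Lambda(K')\subset\bigoplus_it^{-r_i}R'e_i .$$
The theorem then follows on dividing by $\bigoplus R'e_i$, since the elementary divisors of a submodule are termwise at most those of the module.

To prove the claim, let $E'$ be a component of the special fiber of $\cX'$. The restriction of its valuation to $K(X)$ belongs to a component $E$ of some regular model of $X$ (\cite{Liu}, Theorem 8.3.26). Let $\mathcal{H}\subset\mathcal{H}'=K'\mathcal{H}$ be the completions of $K(X)$ and $K'(X)$ at these valuations. Let $e$, $\mathfrak{d}'$ and $\delta'$ be the ramification index, the different exponent and the logarithmic different of $\mathcal{H}'/\mathcal{H}$. Then $nN_{E'}=eN_E$. Computing $\omega_{\cX'/R}$ at the generic point of $E'$ in two ways by adjunction (\cite{Liu}, Section 6.4), we find that
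$$\ord_{E'}(\omega_i)+\mathfrak{d}N_{E'}=e\cdot\ord_E(\omega_i)+\mathfrak{d}' ,$$
where $\ord_{E'}$ refers to $\omega_{\cX'/R'}$. Together with Lemma \ref{weights}, this gives
\begin{equation}\label{wtchange}
\wt_{E'}(\omega_i)=n\cdot\wt_E(\omega_i)-\delta+\delta'/N_{E'}\geq-nj_i-\delta .
\end{equation}
Since $\wt_{E'}(t^r\omega_i)=\wt_{E'}(\omega_i)+r$, the claim follows for the first value of $r_i$.

For the second value, it suffices to show that the inequality in (\ref{wtchange}) is strict. If it is not, then $E$ is toroidal and $\mathcal{H}'/\mathcal{H}$ is tame. By Lemma \ref{fieldL}, the compositum $L\mathcal{H}$ is log separable over $L$. So is its tame extension $L\mathcal{H}'$, and so is the subextension $K'L$. By Lemma \ref{criterion}, $K'L/L$ is then tame, contrary to our hypothesis.
\end{proof}

\section{Computations and optimality}

\subsection{}
We shall test our results on a family of hyperelliptic curves. Let $f\in R[x]$ be monic and separable over $K$, of degree $m\geq2$. Put $Q=K[x]/(f)$ and $D=\Spec(Q)\subset\mathbb{P}^1_K$. Let $X_{f,N}$ be the double cover of $\mathbb{P}^1_K$ defined by the algebra
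$$\OO\oplus\OO(-D)\eta,\qquad\eta^2-\eta+\pi^N/f^2=0 .$$
With $y=f\eta$, its affine equation is $y(f(x)-y)=\pi^N$. At a singular point we would have $f'=0$ and $f^2=4\pi^N$, so $X_{f,N}$ is smooth for $N\gg0$. It has two rational points at infinity, it is geometrically connected of genus $m-1$, and
$$V=H^1(\mathbb{P}^1_K,\OO(-D))=Q/K .$$
For an extension $K'$, let $O(K')$ be the integral closure of $R'$ in $Q\otimes_KK'$.

\begin{lemma}\label{test}
Fix $f$ and an extension $K'/K$. For $N\gg0$, the curve $X_{f,N}$ satisfies $\Lambda(K')=O(K')/R'$, and
$$\Lambda(K')/(\Lambda(K)\otimes R')\cong O(K')/(O(K)\otimes R').$$
\end{lemma}
\begin{proof}
It suffices to prove the first equality, and we may assume that $K'$ is complete. By blowing up closed points of $\mathbb{P}^1_{R'}$, we find a regular model $\cP$ in which the closure $\cD$ of $D_{K'}$ is regular. Thus $\cD=\Spec(O(K'))$. For $N\gg0$, the function $\pi^N/f^2$ is a section of $\pi^3\OO_\cP(2\cD)$. Then $\OO_\cP\oplus\OO_\cP(-\cD)\eta$ is an algebra, which defines a model $\mathcal{W}$ of $X_{f,N}$ over $R'$.

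The cover $\mathcal{W}\to\cP$ is \'etale over the points of the special fiber outside $\cD$. At a closed point of $\cD$, let $s$ be an equation of $\cD$, and put $Y=s\eta$ and $Z=s-Y$. Then $\mathcal{W}$ is defined by $YZ=s^2\pi^N/f^2$ in a regular local ring of dimension $3$. Here $Y$ and $Z$ are part of a regular system of parameters, and the right hand side lies in the cube of the maximal ideal. This is a normal double point whose tangent cone is a pair of distinct planes, hence a rational singularity of type $A$ (\cite{Lip1}, \S 24). By Lemma \ref{basic} (3), we conclude that
$$\Lambda(K')=H^1(\mathcal{W},\OO_{\mathcal{W}})=H^1(\cP,\OO_\cP(-\cD))=O(K')/R' .\qedhere$$
\end{proof}

\subsection{}
Our first application is that Theorem \ref{main} covers the largest possible class of extensions.

\begin{thm}\label{converse}
An extension $K'/K$ is log separable if and only if $c_i(K')=\lfloor nj_i\rfloor$ for all $i$ and all curves $X$ with $X(K)\neq\emptyset$.
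\end{thm}
\begin{proof}
One direction is Theorem \ref{main}. For the other, let $Q/K$ be a finite separable field extension. Choose a basis $(b_l)$ of $Q$, with $0\leq v(b_l)<1$, that lifts a homogeneous basis of $\gr Q$ over $\gr K$. Define $w$ on $Q\otimes K'$ by
$$w\Big(\sum_lb_l\otimes x_l\Big)=\min_l(v(b_l)+v(x_l)).$$
This is the tensor product valuation. It satisfies $w(xy)\geq w(x)+w(y)$, it is compatible with enlarging $Q$, and its graded ring is $\gr Q\otimes_{\gr K}\gr K'$. We have
$$O(K)\otimes R'\subset\{w\geq0\}\subset O(K'),$$
and the first inclusion has colength $\sum_l\lfloor nv(b_l)\rfloor$. For $K'=K_n$, the second inclusion is an equality, since $w$ is then a Gauss valuation on $Q(\tau)$.

Suppose that $K'/K$ is not log separable. It suffices to find $Q$ for which the second inclusion is strict. Indeed, write $Q=K[x]/(f)$. For $N\gg0$, Lemma \ref{test} then shows that $X_{f,N}$ satisfies $\sum c_i(K')>\sum c_i(K_n)=\sum\lfloor nj_i\rfloor$.

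We have $\kappa(K)^{1/p}=k^{1/p}(\pi^{1/p})$. So there is a field $k_1=k(\bar\alpha_1^{1/p},\ldots,\bar\alpha_r^{1/p})$ of degree $p^r$ over $k$, with $\alpha_l\in R$, such that $k_1(\pi^{1/p})\otimes_{\kappa(K)}\kappa(K')$ is not reduced. Adjoin to $K$ a root of $T^p-\pi^2T-\alpha$ for each $\alpha\in\{\alpha_1,\ldots,\alpha_r,\pi\}$. This gives a separable extension $Q_0$ with $\kappa(Q_0)=k_1(\pi^{1/p})$. Then $\gr Q_0\otimes_{\gr K}\gr K'$ is not reduced, so it has a nonzero homogeneous nilpotent element. In other words, there are $y\in Q_0\otimes K'$ and $q\geq2$ with $w(y^q)>qw(y)$. Choose a finite separable extension $Q/Q_0$ containing an element $b$ with $w(y)<v(b)\leq w(y^q)/q$. Then $w(y/b)<0$, but $y/b$ is integral, because $w((y/b)^q)\geq0$.
\end{proof}

\subsection{}
For the rest of this section, $k$ is algebraically closed.

\begin{lemma}\label{type}
Let $f$ be an Eisenstein polynomial of degree $m$, and let $N\geq3$ be such that $X_{f,N}$ is smooth. Then the fiber type of the minimal SNC-model of $X_{f,N}$ depends only on $m$ and $N$. The jumps are $j_i=i/m$, for $1\leq i\leq m-1$.
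\end{lemma}
\begin{proof}
In the proof of Lemma \ref{test} for $K'=K$, we can take $\cP=\mathbb{P}^1_R$. The special fiber of $\mathcal{W}$ consists of two smooth rational curves of multiplicity one, which meet only at the singular point of $\mathcal{W}$. Write $f=x^m-\pi h(x)$ and $z=f-y$. At the singular point $h$ is a unit, the elements $x,y,z$ are regular parameters of the ambient ring, and
$$\pi h=x^m-y-z,\qquad yz=h^{-N}(x^m-y-z)^N .$$
We complete the product $yz$, degree by degree in $x^m,y,z$, treating $h^{-N}$ as a coefficient. This gives elements $y'\equiv y$ and $z'\equiv z$ modulo $(x^m,y,z)^2$ in the completed local ring, in terms of which the equation reads $y'z'=(\text{unit})\cdot x^{mN}$.

The minimal resolution is a chain of rational $(-2)$-curves $C_1,\ldots,C_{mN-1}$, and the orders of $x,y',z'$ along $C_l$ are $1,l,mN-l$. So $C_l$ has multiplicity $\min(m,l,mN-l)$. (There is no cancellation for $l=m$, since $y'/x^m$ is not constant on $C_m$, and likewise for $l=mN-m$.) Each $C_l$ has intersection number zero with the special fiber. It follows that the two remaining components meet $C_m$ and $C_{mN-m}$ respectively, once and transversally, and meet no other $C_l$. This determines the fiber type, and there are no $(-1)$-curves.

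For $a=i/m$, the chain $C_m\cup\ldots\cup C_{mN-m}$ is a connected component of $E_a$. It contributes $-1+2(\langle-a\rangle+\langle a\rangle)=1$ to $h^1(\cL_a)$. So each $i/m$ is a jump, and there are only $m-1$ jumps.
\end{proof}

\begin{lemma}\label{orders}
Let $K'/K$ be a separable extension of degree $n$ divisible by $p$.
\begin{enumerate}
\item If $Q\cong K'$, then the largest elementary divisor of $O(K')/(O(K)\otimes R')$ is at least $n-1+\delta$.
\item Let $f=x^n-\pi(1+bx)$ with $b\in R^\times$. If the class $\bar b\in k$ lies outside a finite set depending on $K'$, then the nonzero elementary divisors of $O(K')/(O(K)\otimes R')$ are $1,\ldots,n-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $f$ be the minimal polynomial of $t$. Then $O(K)\otimes R'=R'[x]/(f)$. The ring $O(K')$ contains the idempotent $f(x)/((x-t)f'(t))$, and the annihilator of its class is the different $(f'(t))$.

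(2) The element $\xi=x/t$ is a root of $\varphi=\xi^n-u(1+bt\xi)$. Write $u=u_0^n+u_1t$, with $u_0\in R^\times$ and $u_1\in R'$. The maximal ideals of the polynomial ring $R'[\xi]$ that contain $\varphi$ are of the form $\mathfrak{n}=(t,\xi-\zeta)$, where $\zeta\in R$ and $\zeta^n=u_0^n$. Since $p$ divides $n$, we have $\xi^n-\zeta^n\in\mathfrak{n}^2$, and so
$$\varphi\equiv-t(u_1+ub\zeta)\pmod{\mathfrak{n}^2}.$$
Outside finitely many values of $\bar b$, the ring $R'[\xi]/(\varphi)$ is therefore regular, and equals $O(K')$. It has the basis $(x/t)^i$, whereas $O(K)$ has the basis $x^i$, for $0\leq i<n$.
\end{proof}

\begin{thm}\label{sharp}
Let $k$ be algebraically closed, and let $K'/K$ be a separable extension of degree $n$ divisible by $p$. There are two curves of genus $g=n-1$, with rational points and with the same fiber type, such that the first has $c_i(K')=\lfloor nj_i\rfloor$ for all $i$, and the second has $c_g(K')=\lfloor nj_g\rfloor+\delta$.

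Consequently, the elementary divisors for a finite separable extension are determined by the fiber type, for all pointed curves, if and only if the extension is tame.
\end{thm}
\begin{proof}
Take the curves $X_{f,N}$ for a polynomial $f$ as in Lemma \ref{orders} (2), and for the minimal polynomial of $t$, with the same $N\gg0$. By Lemma \ref{type}, they have the same fiber type, and $nj_i=i$. Now apply Lemmas \ref{test} and \ref{orders}, and the upper bound in Theorem \ref{wild}.
\end{proof}

Nevertheless, most of the wild extensions with $\delta=1$ behave nearly as well as the tame ones.

\begin{cor}\label{general}
Let $k$ be algebraically closed, suppose that $X$ satisfies Assumption \ref{H}, and let $n\geq2$ be any integer. For $b\in R^\times$, put $K'=K[x]/(x^n-\pi(1+bx))$. If $\bar b$ lies outside a finite subset of $k$, then
$$\lfloor nj_i\rfloor\leq c_i(K')\leq\lceil nj_i\rceil\qquad(1\leq i\leq g).$$
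In particular, there is an extension of degree $n$ with $c_i(K')=nj_i$ for all $i$ if and only if all $nj_i$ are integers.
\end{cor}
\begin{proof}
If $p\nmid n$, this follows from Theorem \ref{main}. Otherwise, the different is generated by $nx^{n-1}-\pi b$, so $\mathfrak{d}=n$ and $\delta=1$. By Theorem \ref{wild}, the inequalities hold unless $K'L/L$ is tame. Since $L$ has only finitely many tame extensions of degree at most $n$, this excludes finitely many isomorphism classes of fields $K'$. Comparing the two parts of Lemma \ref{orders}, we see that each of these classes occurs for only finitely many $\bar b$.
\end{proof}

\section{Curves of arbitrary index}

\subsection{}
Without Assumption \ref{H}, the jumps need not be determined by the fiber type, or even by $\cX\otimes R/(\pi^N)$ for any fixed $N$. For other discrepancies between a curve of genus one and its Jacobian when $k$ is imperfect, see \cite{LLR}.

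\begin{ex}\label{counter}
Let $k$ be the separable closure of the rational function field $\mathbb{F}_3(a,b)$, and let $R=k[[\pi]]$. For $N\geq1$, let $\cX_N\subset\mathbb{P}^2_R$ be defined by
$$x^3+ay^3+bz^3+\pi^Nxyz=0 .$$
The generic fiber is smooth. The special fiber is regular, as one sees by differentiating with respect to $a$ and $b$. So $\cX_N$ is an SNC-model, and $\cX_N$ and $\cX_{N+1}$ agree modulo $\pi^N$. We claim that the jump of the Jacobian is $0$ if $N$ is even, and $1/2$ if $N$ is odd.

Over $K(a^{1/3})$, the generic fiber is isomorphic to the cubic $x^3+y^3+abz^3+\pi^Nxyz=0$, which has the $K$-point $(1:-1:0)$. Isomorphisms of elliptic curves descend along purely inseparable extensions, so this cubic is the Jacobian. In the coordinates $x_1=\pi^N(x+y)/z$ and $y_1=-\pi^{2N}y/z$, it is given by
$$y_1^2+\pi^Nx_1y_1=x_1^3+ab\pi^{3N}.$$
Let $K'=K(t)$ with $t^2=\pi$. Putting $x_1=t^{2N}x_2$ and $y_1=t^{3N}y_2$, we get
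$$y_2^2+t^Nx_2y_2=x_2^3+ab .$$
This Weierstrass model has a regular special fiber. So it is regular, and remains so over all the fields $K'(t^{1/d})$. By Lemma \ref{basic} (3), it follows that $j_1=c_1(K')/2$. It also follows that $\Lambda(K')$ is generated by $t^{-N}$ times a $K$-rational vector, so that $c_1(K')\equiv N$ modulo $2$. Finally, $j_1<1$ by Theorem \ref{main}, applied to the elliptic curve. This proves the claim.
\end{ex}

\subsection{}
The difficulty disappears if we add a modulus. Let $D\subset X$ be a non-empty closed subscheme that is \'etale over $K$. The generalized Jacobian $J_D$ parametrizes line bundles of degree zero with a trivialization on $D$. It is semi-abelian, so it has a N\'eron lft-model (\cite{BLR}, Chapter 10), and its jumps are defined as in Section \ref{defjumps}. Choose $\cX$ such that $F+\cD$ has strict normal crossings, where $\cD$ is the closure of $D$. For curves of index one over an algebraically closed residue field, the following result should be compared with \cite{Ov}.

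\begin{thm}\label{modulus}
Let $k$ and $X$ be arbitrary. The jumps of $J_D$ are the numbers $a\in[0,1)$, taken with multiplicity $m(a)-\epsilon(a)+\cD\cdot E_a$. For every log separable extension, the elementary divisors of $J_D$ are obtained from these jumps by (\ref{floor}).
\end{thm}
\begin{proof}
We now put $V=\Lie(J_D)=H^1(X,\OO(-D))$, and define $\Lambda(K')$ using $J_D$. We define $V^a$ and $M(K')$ using the sheaves $\cI_a(-\cD)$.

Let $\cX'$ be a regular model over an extension $K'$, in which the closure $\cD'$ of $D_{K'}$ is regular. We first show that $\Lambda(K')$ is the image $H$ of $H^1(\cX',\OO(-\cD'))$. The inclusion $H\subset\Lambda(K')$ is proved as in Lemma \ref{basic} (2), using divisors disjoint from $\cD'$. For the converse, let $S$ be the local ring of the N\'eron model at the generic point of the identity component of its special fiber. The generic point of $(J_D)_{K'}$ gives a line bundle on $X_{\Frac(S)}$ with a trivialization along $D$. Extend the line bundle to the regular scheme $\cX'_S$. The residue field of $S$ is a regular extension of $k'$. So the components of $\cD'_S$ correspond to those of $\cD'$, and are traits with the same uniformizers. After multiplication by a unit on $D_{K'}$, the trivialization therefore extends over $\cD'_S$. This changes our point by a translation defined over $K'$.

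An element $x\in\Lambda(K')$ is an invariant vector field, and defines an $R'$-derivation of $S$. Pull the extended pair back along $1+\varepsilon x:S\to S[\varepsilon]$, where $\varepsilon^2=0$, and divide by its constant pullback. We obtain a class in $H^1(\cX',\OO(-\cD'))\otimes S$ with generic value $x$. Hence $x\in(H\otimes S)\cap V_{K'}=H$.

Next, since $\cD$ is transversal to $F_\red$, the restriction of $\cI_a$ to $\cD$ is the module of functions on $D$ of valuation at least $a$. So the inverse image of $\cD$ in $\cZ$ is the spectrum of a product of Gauss valuation rings. It is a regular Cartier divisor, so $\cZ$ is regular along it, and the minimal desingularization of $\cZ$ can serve as $\cX'$ for $K'=K_n$. The proof of Corollary \ref{HM} now gives $\Lambda(K')=M(K')$ for all log separable $K'$.

Finally, a global section of $\cL_a(-\cD)$ is an element of the reduced ring $G$ in the proof of Proposition \ref{count}. Some power of it lies in $\pi^rH^0(F_\red,\OO(-\cD))=0$, with $r\in\Z$, so the section is zero. As in that proof, it follows that the multiplicity of $a$ is $-\chi(\cL_a(-\cD))=m(a)-\epsilon(a)+\cD\cdot E_a$.
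\end{proof}

\subsection{Final remarks}
A slightly weaker form of (\ref{bounds}) holds for every abelian variety $A/K$, namely
$$nj_i-1\leq c_i(K')\leq nj_i+\delta .$$
To see this, note that for a finite separable extension $K'/K$, the trace from the Weil restriction of $A_{K'}$ to $A$ extends to N\'eron models. So $\Lambda(K')/(\Lambda(K)\otimes R')$ is killed by the different (cf.~\cite{LL}, \cite{Lu}). Let $d$ be prime to $[K':K]$ and not divisible by $p$, and put $K''=K'(\pi^{1/d})$. The different of $K''/K'$ has valuation less than $1/n$. The different of $K''/K(\pi^{1/d})$ has a valuation $\gamma_d$ that tends to $\delta/n$. Therefore
$$\frac{c_i(K')}{n}\leq\frac{c_i(K'')}{nd}\leq\frac{c_i(K(\pi^{1/d}))}{d}+\gamma_d,\qquad\frac{c_i(K(\pi^{1/d}))}{d}\leq\frac{c_i(K'')}{nd}\leq\frac{c_i(K')+1}{n},$$
and we let $d$ tend to infinity.

This argument does not give the strict inequality in Theorem \ref{wild}, on which Corollary \ref{general} depends. We do not know whether that corollary holds for all abelian varieties. We also leave open which of the two values in it occurs when $nj_i$ is not an integer.

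\end{document}
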